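\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\NNN}{\mathcal N}
\newcommand{\kk}{k^{\mathrm{alg}}}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryA}{Corollary A}
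\newtheorem*{corollaryC}{Corollary C}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Cyclotomic tori and Hermitian polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct parametrizations of cyclotomic tori $T_n$ for which
$n$ has three prime factors. Over a perfect field of
characteristic two, we prove Voskresenski\u{\i}'s rationality
conjecture up to a purely inseparable map for all $n=2^a3^bq^c$.
Over an arbitrary field, we give an explicit parametrization of
$T_{30}$ of degree two. Whether $T_{30}$ is rational remains open.
\end{abstract}

\maketitle

Throughout, $k$ is a field and $\kk$ is its algebraic closure.
Varieties are geometrically integral, and maps are defined over
$k$ when no other field is named. A finite $k$-algebra and the
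corresponding affine space over $k$ are denoted by the same
letter.

\section{Introduction.}

Whether an algebraic torus is stably rational can be read off from
its lattice of characters (see \cite{EnMi73} and \cite{Vo98}). No
such criterion is available for rationality. Tori of dimension at
most two are rational (see \cite{Vo67}), but in higher dimensions
each proof of rationality has needed its own geometric
construction. The following tori are the classical test case.

\begin{definition}
\label{definition-cyclotomic} Let $L/k$ be a cyclic extension of
degree $n$. The cyclotomic torus $T_n$ of $L/k$ is the torus with
character lattice $\ZZ[\zeta_n]$, on which a generator of
$\Gal(L/k)$ acts as multiplication by a primitive $n$-th root of
unity $\zeta_n$.
\end{definition}

The torus $T_n$ has dimension $\varphi(n)$. Its $k$-points are the
elements of $L^\times$ whose norm to every proper intermediate
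field is $1$. It is always stably rational, and Voskresenski\u{\i}
conjectured that it is always rational (see \cite{Vo77},
\cite{Vo98}, and \cite{RuSi03}). The conjecture was proved in
\cite{Kl88} when $n$ has at most two prime factors, and a
constructive proof of this case was given in \cite{FlGa17}.

Over a finite field, a parametrization of $T_n$ allows one to
record a general element of $T_n(k)\subset L$ by $\varphi(n)$
coordinates instead of $n$. This is the basis of torus-based
cryptography (see \cite{RuSi03}). The ratio $n/\varphi(n)$ is at
most $3$ in all the cases covered by \cite{Kl88}. The first
remaining case is the eight-dimensional torus $T_{30}$, whose
parametrization is singled out as an open problem in \cite{Ku07}.

As far as we know, the published results for three or more primes
all require extra variables. Explicit stable parametrizations were
studied in \cite{DiWo04}, and the closest result to ours is the
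birational map between $T_{30}\times\AAA^2$ and $\AAA^{10}$ found
in \cite{DGP05}. For recent work on stable rationality of tensor
products of tori, see \cite{FHY26}. Here we add no variables, and
we control the resulting extension of function fields instead.

\begin{definition}
\label{definition-parametrization} A parametrization of a variety
$X$ of dimension $d$ is a dominant rational map
$\PP^d\dashrightarrow X$. Its degree is the degree of the
extension $k(\PP^d)/k(X)$. It is called separable or purely
inseparable if this extension is.
\end{definition}

Our first result proves the conjecture up to inseparability for an
infinite family of integers with three prime factors.

\begin{theoremA}
Let $k$ be a perfect field of characteristic $2$, and let
$n=2^a3^bq^c$, where $q\geq 5$ is a prime and $a,b,c\geq 1$. Then
$T_n$ has a purely inseparable parametrization.
\end{theoremA}

A purely inseparable parametrization restricts to a finite
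surjective radicial morphism between dense open subsets. On points
over perfect fields it therefore behaves as a birational map does.

\begin{corollaryA}
Under the assumptions of Theorem~A, there are dense open subsets
$\Omega\subset\AAA^{\varphi(n)}$ and $\Omega'\subset T_n$ and a
morphism $\Omega\to\Omega'$ that is bijective on $k'$-points for
every perfect field $k'\supset k$.
\end{corollaryA}

For $n=30$ we obtain explicit formulas, with no assumption on $k$.
Let $K_d\subset L$ be the subfield of degree $d$ over $k$, and let
$\tau$, $\rho$, and $\sigma$ be elements of $\Gal(L/k)$ of orders
$2$, $3$, and $5$, respectively. For $V\in L^\times$ we put
$$
[V]=V^{(1-\tau)(1-\rho)(1-\sigma)}\in T_{30}.
$$
We also fix a basis $e_1,e_2$ of the plane of elements of trace
zero in $K_3$.

\begin{theoremB}
For $\mu\in K_3^\times$ with $\Tr_{K_3/k}(\mu)=1$ and $u\in K_5$,
put
$$
w=e_1+ue_2\in K_{15},\qquad
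c=\Tr_{K_{15}/K_5}\big(w\,\sigma(w)/\mu\big).
$$
Let $X$ be the variety of triples $(\mu,u,\kappa)$ with $\kappa\in
K_2$ and
$$
\Nm_{K_2/k}(\kappa)\,\Nm_{K_5/k}(c)=-1.
$$
Then the map
$$
\Phi:X\dashrightarrow T_{30},\qquad
(\mu,u,\kappa)\mapsto\big[\mu+\kappa\,\sigma(c)\,\sigma^3(c)\,w\big],
$$
is birational. In particular, $T_{30}$ is birational to a conic
bundle over $\AAA^7$.
\end{theoremB}

The variety $X$ has a natural double cover, and this cover turns
out to be rational. Let $T_2\subset K_2^\times$ be the torus of
elements of norm $1$, which is a rational curve.

\begin{theoremC}
For $t\in K_5$, $p\in K_3$, and $\varepsilon\in T_2$, put
$$
y=e_1+te_2,\qquad \xi=\frac{p}{\sigma(y)\,\sigma^3(y)},\qquad
\eta=\frac{p^2}{\Nm_{K_{15}/K_3}(y)}.
$$
Then the formula
$$
(t,p,\varepsilon)\mapsto
\left[\varepsilon\,\frac{\xi}{\Tr_{K_{15}/K_5}(\xi)}+
(1-\varepsilon)\,\frac{\eta}{\Tr_{K_3/k}(\eta)}\right]
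$$
defines a dominant map $\AAA^5\times\PP^2\times T_2\dashrightarrow
T_{30}$ of degree $2$. This map is purely inseparable in
characteristic $2$ and separable in all other characteristics.
\end{theoremC}

\begin{corollaryC}
Over every field, $T_{30}$ has a parametrization of degree $2$. If
the characteristic is not $2$, then $T_{30}$ is birational to the
quotient of $\PP^8$ by a birational involution.
\end{corollaryC}

\begin{remark}
\label{remark-short} These results fall short of the conjecture
itself. A purely inseparable parametrization need not imply
rationality, and we do not decide whether $T_{30}$ is rational.
Any improvement of the degree in Corollary~C would be a proof of
the conjecture for $n=30$.
\end{remark}

One might instead hope to refute the conjecture by finding a
birationally rigid Fano model of $T_n$. A birationally rigid Fano
variety is not birational to a conic bundle, so the next result
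rules this out for $n=6q$.

\begin{theoremD}
For every field $k$ and every prime $q\geq 5$, the torus $T_{6q}$
is birational to a conic bundle.
\end{theoremD}

All four theorems rest on one construction. As in \cite{FlGa17},
we write the torus as a quotient of the unit group of a tensor
product of \'etale algebras. We then identify this quotient with a
variety of polygons in a Hermitian projective plane, taken modulo
a maximal torus of the unitary group. For $q=5$ we also use two
classical facts of projective geometry. The first is that a
general pentagon is self-dual with respect to a conic (see
\cite{FuTa09}). The second is the theorem of Chasles that a
triangle and its polar triangle are in perspective. We prove both
in the coordinate forms that we need, which hold in every
characteristic.


\section{Hermitian polygons.}
\label{section-polygons}

Here we set up the polygon model. Fix a prime $q\geq 5$, a
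separable quadratic extension $K_2/k$ with involution
$x\mapsto\bar x$, and a cyclic extension $K_q/k$ of degree $q$
with a generator $\sigma$ of its Galois group. Put
$K_{2q}=K_2\otimes K_q$. For an \'etale cubic $k$-algebra $A$,
consider the torus
$$
T(A)=(A\otimes K_2\otimes K_q)^\times\Big/ (A\otimes
K_q)^\times\,(K_2\otimes K_q)^\times\,(A\otimes K_2)^\times .
$$

Over $\kk$, a point $V$ of $A\otimes K_2\otimes K_q$ consists of
vectors $V_s$ and $\bar V_s$ in $(\kk)^3$, indexed by
$s\in\ZZ/q$. The involution exchanges $V_s$ with $\bar V_s$, and
$\sigma$ replaces $s$ by $s+1$. Products and quotients of vectors
are always taken coordinatewise. We write $\langle x,y\rangle=\sum
x_jy_j$, and $x\times y$ is the cross product.

The class of $V$ in $T(A)$ is determined by the $q\times 3$ table
with rows
$$
z_s=V_s/\bar V_s .
$$
In this way $T(A)_{\kk}$ becomes the torus of tables with non-zero
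entries, taken modulo scalings of rows and of columns. Its
dimension is $2q-2$.

\begin{lemma}
\label{lemma-two-algebras} The following statements hold.
\begin{enumerate}
\item If $A$ is a cyclic cubic field, then $T(A)$ is the
cyclotomic torus $T_{6q}$ of $A\otimes K_{2q}$. An isomorphism is
given by $V\mapsto V^{(1-\tau)(1-\rho)(1-\sigma)}$, where $\tau$
and $\rho$ generate the Galois groups of $K_2$ and $A$.

\item If $A=k\times K_2$, then $T(A)$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
For an \'etale algebra $R$, let $I(R)$ be the lattice of integer
functions on $\Hom_k(R,\kk)$ with sum zero. The character lattice
of $T(A)$ is
$$
I(K_2)\otimes I(A)\otimes I(K_q).
$$
Suppose that $R$ is a cyclic field of prime degree $\ell$ and $g$
generates its Galois group. Multiplication by $1-g$ identifies
$\ZZ[g]/(1+g+\cdots+g^{\ell-1})=\ZZ[\zeta_\ell]$ with $I(R)$. The
tensor product of three such isomorphisms gives (1).

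If $A=k\times K_2$, then $I(A)$ is the regular representation of
$\Gal(K_2/k)$, and so is $I(K_2)\otimes I(A)$. Hence $T(A)$ is the
Weil restriction from $K_2$ to $k$ of the torus
$K_{2q}^\times/K_2^\times$. The latter is an open subset of
$\PP^{q-1}_{K_2}$, which gives (2).
\end{proof}

Let $(E,h)$ be a non-degenerate Hermitian space of dimension $3$
over $K_2$, and put $G=\PU(h)$. Extend $h$ to $E\otimes_kK_q$ by
$K_q$-linearity. The equation
$$
h(V,\sigma V)=0
$$
defines a $G$-invariant subscheme of the Weil restriction of
$\PP(E\otimes_kK_q)$ from $K_{2q}$ to $k$. Over $K_{2q}$ the group
$G$ becomes $\PGL_3$, and this subscheme parametrizes points $V_s$
and lines $W_s$ in $\PP^2$ such that
\begin{equation}
\label{equation-incidence} \langle V_s,W_{s+1}\rangle=\langle
V_{s+1},W_s\rangle=0
\end{equation}
for all $s\in\ZZ/q$. The Galois group shifts the indices and
exchanges points with lines.

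\begin{definition}
\label{definition-polygons} The variety of Hermitian $q$-gons
$\NNN$ is the open subset of this subscheme on which no three of
the points $V_s$ are collinear and no three of the lines $W_s$ are
concurrent.
\end{definition}

On $\NNN$, the equations (\ref{equation-incidence}) say that $W_s$
is the line through $V_{s-1}$ and $V_{s+1}$. Over $K_{2q}$, the
points $V_s$ thus identify $\NNN$ with a dense open subset of
$(\PP^2)^q$.

\begin{lemma}
\label{lemma-torsor} There is a $G$-torsor $\NNN\to M$ over a
variety $M$. Its generic fiber $P$ is the torsor of projective
similitudes between $h$ and a Hermitian form $h'$ over $K_2\otimes
k(M)$.
\end{lemma}

\begin{proof}
The points $V_0,\ldots,V_3$ form a projective frame. Over
$K_{2q}$, the variety $\NNN$ is therefore equivariantly isomorphic
to the product of $\PGL_3$ and an open subset of $(\PP^2)^{q-4}$.
This open subset is quasi-projective, so it descends to a variety
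$M$ over $k$, and $\NNN\to M$ is a torsor.

The torsor $P$ corresponds to a central simple algebra of degree
$3$ over $K_2\otimes k(M)$ with a unitary involution (see
\cite[\S 29]{KMRT}). We have just seen that $P$ has a point over
$K_{2q}\otimes k(M)$. So the algebra is split by an extension of
degree $q$, and it is split because $q$ is prime to $3$. A unitary
involution of a split algebra is adjoint to a Hermitian form.
\end{proof}

Now take $E=A\otimes K_2$ and $h(x,y)=\Tr_{E/K_2}(x\bar y)$. The
elements $x\in E$ with $x\bar x=1$ form a maximal torus
$\widetilde S$ of $\U(h)$. Let $S$ be its image in $G$. Over
$\kk$, the torus $S$ is the diagonal torus of $\PGL_3$, and
$W_s=\bar V_s$.

\begin{proposition}
\label{proposition-polygons} The map $\NNN\dashrightarrow T(A)$
that sends $V$ to its class identifies $k(T(A))$ with the field of
invariants $k(\NNN)^S$.
\end{proposition}

\begin{proof}
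The map is defined over $k$ and is $S$-invariant, so we may work
over $\kk$. We must show that the map
$$
F:(\PP^2)^q/S\dashrightarrow T(A),\qquad z_s=V_s/W_s,\qquad
W_s=V_{s-1}\times V_{s+1},
$$
is birational. Both sides have dimension $2q-2$, so a rational
left inverse is enough.

For a table $z$, put $y_s=z_s\times z_{s+1}$. When all coordinates
of all $y_s$ are non-zero, define
$$
\nu=\prod_{s}y_s,\qquad W'_s=\frac{1}{y_{s+1}y_{s+3}\cdots
y_{s+q-2}},\qquad V'_s=\nu z_sW'_s .
$$
Note that $W'_sW'_{s+1}=y_s/\nu$. Scaling the rows of $z$ does not
move the points $V'_s\in\PP^2$. Scaling the columns moves all of
them by one element of $S$. Hence $z\mapsto V'$ defines a rational
map $F':T(A)\dashrightarrow(\PP^2)^q/S$.

Let $V$ be general and $z=F(V)$. The vectors $z_s$ and $z_{s+1}$
are not proportional, because moving $V_{s-1}$ moves the point
$z_s\in\PP^2$ and leaves $z_{s+1}$ unchanged. The equations
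(\ref{equation-incidence}) can be rewritten as
$$
\langle z_s,W_sW_{s+1}\rangle=\langle
z_{s+1},W_sW_{s+1}\rangle=0 .
$$
So $y_s$ is a non-zero multiple of $W_sW_{s+1}$. In particular,
$F'$ is defined at $z$.

Regard $x_s=W'_s/W_s$ and $\nu$ as elements of $S$. Then
$x_sx_{s+1}=\nu^{-1}$ for all $s$, which gives $x_s=x_{s+2}$. As
$q$ is odd, all the $x_s$ are equal to one element $x$. Thus
$V'_s=\nu xV_s$ in $\PP^2$ for all $s$, and $F'\circ F$ is the
identity.
\end{proof}


\section{Tori in characteristic two.}

This section contains the proof of Theorem~A. The field $k$ is
perfect of characteristic $2$, and $K^{\perf}$ denotes the perfect
closure of a field $K$. The characteristic enters only through the
following observation.

\begin{lemma}
\label{lemma-forms} Let $K\supset k$ be a perfect field such that
$K_2\otimes K$ is a field. Then any two non-degenerate Hermitian
forms of the same rank over $K_2\otimes K$ are isometric. In
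particular, torsors under their unitary groups over $K$ are
trivial.
\end{lemma}

\begin{proof}
A Hermitian form has an orthogonal basis. Its diagonal entries lie
in $K^\times$, so they are squares and hence norms. Therefore the
form has an orthonormal basis. Torsors under the unitary group
classify forms of the given rank.
\end{proof}

We keep the notation $A$, $E$, $h$, $G$, $\widetilde S$, and $S$
of Proposition~\ref{proposition-polygons}.

\begin{lemma}
\label{lemma-frames} There is a $k$-isomorphism
$k(G/S)^{\perf}\cong k(t_1,\ldots,t_6)^{\perf}$.
\end{lemma}

\begin{proof}
We have $G/S=\U(h)/\widetilde S$. Choose $o\in E$ with $h(o,o)=1$,
and let $H=\U(o^\perp)$ be its stabilizer. The map $g\mapsto
g^{-1}o$ makes $\U(h)$ an $H$-torsor over the quadric
$\{h(x,x)=1\}\subset E$. On the open subset of this quadric where
$x$ is invertible, the map $x\mapsto x\bar x$ is an $\widetilde
S$-torsor over
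$$
\Pi=\{\nu\in A^\times\mid\Tr_{A/k}(\nu)=1\},
$$
which is an open subset of $\AAA^2$. The left action of $H$ on
$\U(h)$ commutes with the right action of $\widetilde S$. Hence a
dense open subset of $G/S$ is an $H$-torsor over $\Pi$. By
Lemma~\ref{lemma-forms}, this torsor is trivial over
$k(\Pi)^{\perf}$, and so
$$
k(G/S)^{\perf}\cong k(\Pi\times H)^{\perf}.
$$

It remains to check that $H$ is rational. Fix $\lambda\in
K_2\setminus k$. The Cayley transform
$x\mapsto(x-\lambda)(x-\bar\lambda)^{-1}$ maps the
four-dimensional space of self-adjoint operators on $o^\perp$ to
$H$, and $g\mapsto(\lambda-\bar\lambda g)(1-g)^{-1}$ is its
inverse.
\end{proof}

\begin{lemma}
\label{lemma-independence} Up to $k$-isomorphism, the field
$k(T(A))^{\perf}$ does not depend on the \'etale cubic algebra
$A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-forms}, the isometry class of $(E,h)$ does not
depend on $A$. So neither does the variety $M$ of
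Lemma~\ref{lemma-torsor}.

By Proposition~\ref{proposition-polygons}, the field $k(T(A))$ is
the function field of the variety $P/S$ over $k(M)$. By
Lemmas~\ref{lemma-torsor} and~\ref{lemma-forms}, the torsor $P$ is
trivial over $k(M)^{\perf}$, so $P/S$ and $G/S$ become isomorphic
over this field. Lemma~\ref{lemma-frames} now gives
$$
k(T(A))^{\perf}\cong k(M\times G/S)^{\perf}\cong
k(M\times\AAA^6)^{\perf}.
$$
The last field does not involve $A$.
\end{proof}

Suppose first that $n=6q$. We apply Lemma~\ref{lemma-independence}
to the cubic subfield of $L$ and to the algebra $k\times K_2$.
Together with Lemma~\ref{lemma-two-algebras}, this yields
$$
k(T_{6q})^{\perf}\cong k(t_1,\ldots,t_{2q-2})^{\perf}.
$$
The field $k(T_{6q})$ is finitely generated. For some $r$, it is
therefore contained in the purely transcendental field generated
over $k$ by the elements $t_i^{1/2^r}$. This inclusion is a finite
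purely inseparable extension, as required.

For general $n=2^a3^bq^c$, put $e=n/(6q)$, and let $K_e\subset L$
be the subfield of degree $e$. The decomposition
$$
\ZZ[\zeta_n]=\bigoplus_{i=0}^{e-1}\zeta_n^i\,\ZZ[\zeta_n^e]
$$
shows that $T_n$ is the Weil restriction to $k$ of the cyclotomic
torus $T_{6q}$ of $L/K_e$. The field $K_e$ is perfect, so the
latter torus has a purely inseparable parametrization. The Weil
restriction of this map has a rational source. Over $\kk$ it is a
product of $e$ purely inseparable maps, so it is purely
inseparable. This finishes the proof of Theorem~A.


\section{Self-dual pentagons.}
\label{section-pentagons}

We turn to Theorem~B. From now on $k$ is arbitrary. In this
section and the next, $q=5$ and $A=K_3$.

The map $\Phi$ is defined over $k$, so its birationality can be
checked over $\kk$. There $e_1$ and $e_2$ form a basis of the
plane of vectors with coordinate sum zero, and $\mu$ is a vector
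with non-zero coordinates whose sum is $1$. We have
$$
w_s=e_1+u_se_2,\qquad c_s=\langle w_s/\mu,w_{s+1}\rangle ,
$$
and $X$ is given by
\begin{equation}
\label{equation-conic}
\kappa\bar\kappa\,c_0c_1c_2c_3c_4=-1,
\end{equation}
where $\kappa$ and $\bar\kappa$ are independent coordinates. The
map $\Phi$ sends a point of $X$ to the table with rows
$$
\frac{\mu+\kappa\,c_{s+1}c_{s+3}\,w_s}
{\mu+\bar\kappa\,c_{s+1}c_{s+3}\,w_s}.
$$

\begin{lemma}
\label{lemma-irreducible} The functions $c_0,\ldots,c_4$ are
pairwise non-proportional irreducible polynomials in
$u_0,\ldots,u_4$ over $\kk(\mu)$. The scheme $X$ is a variety of
dimension $8$.
\end{lemma}

\begin{proof}
For the bilinear form $\langle x/\mu,y\rangle$, the plane spanned
by $e_1$ and $e_2$ is the orthogonal complement of the vector
$\mu$, whose square is $1$. So the form is non-degenerate on this
plane. It follows that $c_s$ is irreducible and involves exactly
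the variables $u_s$ and $u_{s+1}$. The second statement is clear
from (\ref{equation-conic}).
\end{proof}

The next lemma is our way of producing points of $X$.

\begin{lemma}
\label{lemma-odd-cycle} Let $\mu$ be as above, let $\theta\in\kk$,
and let $v_0,\ldots,v_4$ be vectors with coordinate sum zero such
that
\begin{equation}
\label{equation-cycle} \theta\,\langle v_s/\mu,v_{s+1}\rangle=-1
\end{equation}
for all $s\in\ZZ/5$.
\begin{enumerate}
\item The vectors $v_s$ are determined up to a common sign by
$\mu$, $\theta$, and the lines that they span.

\item If $v_s=a_s(e_1+u_se_2)$ for all $s$, then
$\kappa=a_s/(c_{s+1}c_{s+3})$ does not depend on $s$, and
(\ref{equation-conic}) holds with $\bar\kappa=\theta\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
If non-zero numbers $b_s$, $s\in\ZZ/5$, are such that $b_sb_{s+1}$
does not depend on $s$, then $b_s=b_{s+2}$, and so all the $b_s$
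are equal.

If the vectors $b_sv_s$ also satisfy (\ref{equation-cycle}), then
$b_sb_{s+1}=1$. This gives (1). In case (2), the equation
(\ref{equation-cycle}) reads $\theta a_sa_{s+1}c_s=-1$, so all
$a_s$ and $c_s$ are non-zero. The numbers
$b_s=a_s/(c_{s+1}c_{s+3})$ satisfy
$$
\theta\,b_sb_{s+1}\,c_0c_1c_2c_3c_4=-1,
$$
which gives (2).
\end{proof}

\begin{lemma}
\label{lemma-self-dual} Let $V_0,\ldots,V_4$ be general vectors in
$(\kk)^3$. Up to a scalar, there is a unique non-zero symmetric
matrix $B$ such that $\langle V_s,BV_{s+1}\rangle=0$ for all $s$.
It is non-degenerate. The resulting rational map from pentagons to
the projective space of symmetric matrices is dominant.
\end{lemma}

\begin{proof}
After a linear change of coordinates and a scaling, the five
vectors are
$$
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1),\quad(\alpha,\beta,\gamma),
$$
with $\alpha$, $\beta$, and $\gamma$ general. The five linear
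equations then force $B$ to be a multiple of
$$
\begin{pmatrix}
-\beta\gamma&0&\alpha\beta\\
0&\alpha(\gamma-\alpha)&0\\
\alpha\beta&0&-\alpha\beta
\end{pmatrix}.
$$
This matrix has determinant $\alpha^2\beta^2(\gamma-\alpha)^2$ and
is not alternating. In every characteristic, the non-degenerate
non-alternating symmetric matrices over $\kk$ form one congruence
class, and this class is dense. The construction of $B$ is
$\GL_3$-equivariant, so the map is dominant.
\end{proof}

For a general pentagon, $BV_s$ is thus a non-zero multiple of
$W_s=V_{s-1}\times V_{s+1}$. We now bring the pentagon to a normal
form. The point $\mu$ that appears in it is the center of
perspectivity in the theorem of Chasles.

\begin{lemma}
\label{lemma-normal-form} There are rational functions $\mu$,
$\theta$, $v_0,\ldots,v_4$ on $(\PP^2)^5/S$ that satisfy the
assumptions of Lemma~\ref{lemma-odd-cycle} and have the following
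property. A general pentagon is $S$-equivalent to the pentagon
with vertices $\mu+v_s$, and its image in $T_{30}$ is the table
with rows $(\mu+v_s)/(\mu+\theta v_s)$.
\end{lemma}

\begin{proof}
Let $V$ be a general pentagon and $B$ its matrix. By
Lemma~\ref{lemma-self-dual}, the vector
$$
b=(B_{12}B_{13},\,B_{12}B_{23},\,B_{13}B_{23})
$$
has non-zero coordinates. Moreover, $\langle b,V_s\rangle\neq 0$
for each $s$. Indeed, this is an open condition, and it holds in a
basis whose first vector is $V_s$ and whose other two vectors are
general.

Replace each $V_s$ by $bV_s/\langle b,V_s\rangle$. Every $V_s$ now
has coordinate sum $1$, and the three off-diagonal entries of the
new matrix $B$ are equal. Scale $B$ so that they are equal to $1$.
A diagonal change of coordinates that preserves the equality of
these entries is scalar. So the normalized vectors $V_s$ and the
normalized matrix $B$ depend only on the $S$-orbit of the
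pentagon, and they depend on it rationally.

Put $m_j=B_{jj}-1$ and $\mathbf 1=(1,1,1)$. Then $BV_s=mV_s+\mathbf
1$. By Lemma~\ref{lemma-self-dual}, the vector $m$ is general, so
we may put
$$
\lambda=\frac1{m_1}+\frac1{m_2}+\frac1{m_3},\qquad
\mu=\frac{1}{\lambda m},\qquad\theta=\frac{1}{1+\lambda},\qquad
v_s=V_s-\mu .
$$
The coordinate sums of $\mu$ and $v_s$ are $1$ and $0$,
respectively, and
$$
BV_s=\frac{\mu+v_s}{\lambda\mu}+\mathbf 1=
\frac{1+\lambda}{\lambda}\cdot\frac{\mu+\theta v_s}{\mu}.
$$
So the table $V_s/W_s$ agrees with $(\mu+v_s)/(\mu+\theta v_s)$ up
to scalings of rows and columns. Finally, the equality $\langle
V_s,BV_{s+1}\rangle=0$ becomes
$$
0=\big\langle\mu+v_s,\ \mathbf 1+\theta v_{s+1}/\mu\big\rangle=
1+\theta\,\langle v_s/\mu,v_{s+1}\rangle,
$$
which is (\ref{equation-cycle}).
\end{proof}

The data $(\mu,\theta,v)$ determine the $S$-orbit of the pentagon,
so they sweep out a set of dimension $8$. By
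Lemma~\ref{lemma-odd-cycle}(1), replacing each $v_s$ by the line
that it spans is a map with finite fibers. Its target
$\AAA^2\times\AAA^1\times(\PP^1)^5$ has dimension $8$, so its
image is dense. In particular, for a general pentagon no $v_s$ is
proportional to $e_2$.

Lemma~\ref{lemma-odd-cycle}(2) now attaches to a general pentagon
a point of $X$ with
$$
\kappa\,c_{s+1}c_{s+3}\,w_s=v_s,\qquad
\bar\kappa\,c_{s+1}c_{s+3}\,w_s=\theta v_s .
$$
By Lemma~\ref{lemma-normal-form}, the map $\Phi$ is defined at
this point and sends it to the image of the pentagon in $T_{30}$.
In view of Proposition~\ref{proposition-polygons}, we have found a
rational section of $\Phi$ over $\kk$. Both $X$ and $T_{30}$ are
varieties of dimension $8$, so $\Phi$ is birational, as Theorem~B
asserts.


\section{Parametrization of degree two.}

We deduce Theorem~C from Theorem~B. Let $Z$ be the scheme of
triples $(\mu,u,\kappa_0)$, where $\mu$ and $u$ are as in
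Theorem~B, $\kappa_0\in\AAA^1$, and
$$
\kappa_0^2\,\Nm_{K_5/k}(c)=-1 .
$$
By Lemma~\ref{lemma-irreducible}, the function $-\Nm_{K_5/k}(c)$
is not a square over $\kk$. Hence $Z$ is a variety of dimension
$7$.

\begin{lemma}
\label{lemma-double-cover} The morphism
$$
\pi:Z\times T_2\to X,\qquad
(\mu,u,\kappa_0,\varepsilon)\mapsto(\mu,u,\kappa_0\varepsilon),
$$
is finite of degree $2$. It is purely inseparable in
characteristic $2$ and \'etale in all other characteristics.
\end{lemma}

\begin{proof}
The fiber over $(\mu,u,\kappa)$ is given by
$\kappa_0^2=\Nm_{K_2/k}(\kappa)$ and
$\varepsilon=\kappa/\kappa_0$. So $\pi$ is obtained by extracting
a square root of an invertible function on $X$.
\end{proof}

For $t\in K_5$ and $p\in K_3$, define $y$, $\xi$, and $\eta$ as in
Theorem~C, and put
$$
x=\frac{\xi}{\Tr_{K_{15}/K_5}(\xi)},\qquad
\mu=\frac{\eta}{\Tr_{K_3/k}(\eta)}.
$$
Over $\kk$ the denominators are $\sum_jp_j/(y_{s+1}y_{s+3})_j$ and
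$\sum_jp_j^2/(y_0\cdots y_4)_j$, so they do not vanish
identically. Both $x$ and $\mu$ are unchanged when $p$ is scaled.
They are therefore rational functions on $\AAA^5\times\PP^2$.

\begin{lemma}
\label{lemma-rational} There is a birational map
$\Lambda:\AAA^5\times\PP^2\dashrightarrow Z$,
$(t,p)\mapsto(\mu,u,\kappa_0)$, such that
\begin{equation}
\label{equation-real} x-\mu=\kappa_0\,\sigma(c)\,\sigma^3(c)\,w .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma$ fixes $p$, we have
$$
\xi\,\sigma(\xi)=
\frac{p^2}{\sigma(y)\sigma^2(y)\sigma^3(y)\sigma^4(y)}=\eta\,y .
$$
Hence $x\,\sigma(x)/\mu$ is a $K_5^\times$-multiple of
$y=e_1+te_2$. This has two consequences.

First, $(t,p)$ is a rational function of $(\mu,x)$. Indeed, $t$ is
read off from $x\,\sigma(x)/\mu$, and then $p$ is read off from
$x\,\sigma(y)\,\sigma^3(y)$, which is a $K_5^\times$-multiple of
$p$. In particular, the pairs $(\mu,x)$ sweep out a set of
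dimension $7$.

Second, $\langle x_s/\mu,x_{s+1}\rangle=0$, because $y$ has trace
zero. The vectors $x_s$ and $\mu$ have coordinate sum $1$. So the
vectors $v_s=x_s-\mu$ have coordinate sum zero, and
$$
\langle v_s/\mu,v_{s+1}\rangle=0-1-1+1=-1 .
$$
This is (\ref{equation-cycle}) with $\theta=1$.

By Lemma~\ref{lemma-odd-cycle}(1), the vector $\mu$ and the lines
spanned by the $v_s$ sweep out a dense subset of
$\AAA^2\times(\PP^1)^5$. For general $(t,p)$ we can thus write
$$
x-\mu=a(e_1+ue_2)
$$
with $a\in K_5^\times$ and $u\in K_5$. By
Lemma~\ref{lemma-odd-cycle}(2), the element
$\kappa_0=a/(\sigma(c)\sigma^3(c))$ is $\sigma$-invariant, and
$(\mu,u,\kappa_0)$ lies on $Z$. This defines $\Lambda$ over $k$
and proves (\ref{equation-real}).

The equality (\ref{equation-real}) recovers $x$ from
$(\mu,u,\kappa_0)$, and $(\mu,x)$ recovers $(t,p)$. So $\Lambda$
has a rational left inverse. Its source and target are varieties
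of dimension $7$, and hence it is birational.
\end{proof}

By (\ref{equation-real}), the composition
$\Phi\circ\pi\circ(\Lambda\times\mathrm{id})$ sends
$(t,p,\varepsilon)$ to
$$
\big[\mu+\varepsilon(x-\mu)\big]=\big[\varepsilon
x+(1-\varepsilon)\mu\big].
$$
This is the map of Theorem~C. Its degree and its separability are
given by Lemma~\ref{lemma-double-cover}, since $\Phi$ and
$\Lambda$ are birational. Theorem~C and Corollary~C follow.

\begin{remark}
\label{remark-no-section} One cannot lower the degree by
trivializing the conic bundle of Theorem~B, because it has no
rational section. By Lemma~\ref{lemma-irreducible}, the function
$\Nm_{K_5/k}(c)$ vanishes to order one along a divisor whose five
geometric components are permuted transitively by $\sigma$. This
divisor stays irreducible over $K_2$. Every norm from
$K_2(\mu,u)$ has even order along it, so $-\Nm_{K_5/k}(c)$ is not
a norm.
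\end{remark}


\section{Conic bundles.}

It remains to prove Theorem~D. We return to the notation of
Section~\ref{section-polygons}, with $q\geq 5$ arbitrary and $A$
the cubic subfield of $L$. Put $K=k(M)$. By
Lemma~\ref{lemma-two-algebras} and
Proposition~\ref{proposition-polygons}, the field $k(T_{6q})$ is
the function field of the $K$-variety $P/S$.

\begin{lemma}
\label{lemma-reflections} The norm one torus of $K_2\otimes K$
over $K$ acts faithfully on $P/S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-torsor}, the automorphism group of the torsor
$P$ is $\PU(h')$. This group acts on $P/S$. Over an algebraic
closure of $K$, the action becomes that of $\PGL_3$ on its
quotient by a maximal torus, so it is faithful.

Choose a vector $o$ with $h'(o,o)\neq 0$. For $\varepsilon$ of
norm $1$, consider the unitary reflection that multiplies $o$ by
$\varepsilon$ and fixes $o^\perp$ pointwise. These reflections
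embed the norm one torus in $\PU(h')$.
\end{proof}

A faithful action of a torus on a variety is generically free.
Hence a dense open subset of $P/S$ is a torsor under the norm one
torus over some $K$-variety $Y$. The generic fiber of this torsor
is an affine conic
$$
\Nm_{K_2/k}(\kappa)=f
$$
with $f\in K(Y)^\times$. So $k(T_{6q})$ is the function field of a
conic over $K(Y)$, which is the statement of Theorem~D.


\end{document}
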